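\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gc}{\widehat\gamma}
\newcommand{\dc}{\widehat\delta}
\newcommand{\rhoc}{\widehat\rho}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title{The convergence rate of discrete random walks:\\ exact value, optimal elimination and cost of computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
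Let $P$ be the kernel of a random walk on $\N$ whose increments are identically distributed away from finitely many boundary states. For increments in $\{-g,\ldots,d\}$ and boundary jumps into $\{0,\ldots,c\}$, Herv\'e and Ledoux obtained the convergence rate $\rhoc(P)$ on a weighted-supremum space from a family of iterated resultants. We replace this family by one nonzero polynomial of degree at most $\max(c,g+d-1)\binom{g+d-1}{g-1}$, and we prove that this degree is optimal for all $g,d,c$. Although the degree is exponential, $\rhoc(P)$ can be computed in quasi-polynomial time, and in polynomial time unless the tilted increments are almost carried by a proper subgroup of $\Z$. We also give a formula for the rate when the increments are unbounded in both directions, and we show that $\rhoc(P)$ is the true decay rate of the transition probabilities.
\end{abstract}

\section{Introduction}

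Let $P$ be an irreducible and aperiodic Markov kernel on $\N$ with invariant probability measure $\pi$, and set $\Pi f:=\pi(f)1_\N$. Given $V:\N\to[1,+\infty)$ with $\pi(V)<\infty$, let $\cB_V$ be the space of complex sequences such that $\|f\|_V:=\sup_i|f(i)|/V(i)<\infty$. The convergence rate of $P$ on $\cB_V$ is
\[
\rho_V(P):=\limsup_n\|P^n-\Pi\|_V^{1/n},
\]
and $P$ is $V$-geometrically ergodic when $\rho_V(P)<1$. We write $V_\gamma(i):=\gamma^i$ and $\cB_\gamma:=\cB_{V_\gamma}$. Drift conditions give upper bounds on $\rho_V(P)$ \cite{MT93,Bax05}, which can be sharp for stochastically monotone kernels \cite{LT96}.

Herv\'e and Ledoux \cite{HL14} determined the rate, without monotonicity or reversibility, for Random Walks (RW) with identically distributed (i.d.) bounded increments. The increments have a law $(a_k)_{-g\le k\le d}$ with negative mean, and the first $g$ rows of $P$ are supported by $\{0,\ldots,c\}$. Let $\phi(z):=\sum_ka_kz^k$, and let $\dc=\phi(\gc)$ be its minimum on $(0,+\infty)$. Then the rate $\rhoc(P)$ on $\cB_{\gc}$ is the maximum of $\dc$ and of the moduli of the eigenvalues of $P$ in
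\[
\Lambda:=\{\lambda\in\C:\ \dc<|\lambda|<1\}.
\]
They prove that the number $\eta$ of solutions of $\phi(z)=\lambda$ in $\{|z|<\gc\}$ is constant on $\Lambda$. For $\eta\le g$, they locate the eigenvalues among the roots of iterated resultants, with one elimination for each possible pattern of multiplicities of these solutions \cite[Cor.~4.1--4.2]{HL14}. Neither the degree of the resultants nor the cost of the method is estimated.

The same authors studied truncation methods in \cite{HL14b}, and compared $\rho_V(P)$ with the rate on $\ell^2(\pi)$ in \cite{HL16}. For banded Toeplitz operators with a boundary perturbation, the description of isolated eigenvalues as zeros of a determinant is well known, see \cite{BIMMR,BLS,KS}. Bini et al.\ \cite{BIMMR} refine these zeros by Newton's method from heuristically chosen starting points, and Boutin et al.\ \cite{BLS} count them by a numerical winding number. We have found no earlier result on their exact algebraic degree, and no subexponential worst-case bound on their number or on the cost of computing the largest one.

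In Section~\ref{sec-gen}, the increments may be unbounded in both directions. The rate on $\cB_\gamma$ is expressed by one determinant, by classical arguments. The new point in Theorem~\ref{th-gen} is that $\rhoc(P)$ equals the decay parameter $\sup_{i,j}\limsup_n|P^n(i,j)-\pi(j)|^{1/n}$. For birth-and-death chains, this equality was left open in \cite[Rem.~4.2]{HL14}. Here no reversibility is required.

In Section~\ref{sec-elim}, the elimination problem of \cite{HL14} is solved optimally. One always has $\eta=g$, and the eigenvalues in $\Lambda$ are roots of one explicit nonzero polynomial of degree at most
\begin{equation}\label{degree}
\max(c,g+d-1)\binom{g+d-1}{g-1}.
\end{equation}
For all $g,d$ and $c\ge g$, there is a kernel with rational entries for which $\rhoc(P)$ is an algebraic number of exactly this degree (Theorem~\ref{th-elim}). We also exhibit a RW for which the iterated resultant of \cite{HL14} vanishes identically.

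The number \eqref{degree} is exponential in $\min(g,d)$. In Section~\ref{sec-cost} we show that elimination can be avoided. If the transition probabilities are rational with total binary length $L$, then $P$ has at most $L^{O(J+1)}$ eigenvalues in $\Lambda$, and $n$ bits of $\rhoc(P)$ can be computed in time $(nL^{J+1})^{O(1)}$ (Theorem~\ref{th-cost}). Here $J\le\log_2\min(g,d)$, and $J=0$ unless the tilted increments are almost carried by a proper subgroup of $\Z$.

We point out one limitation. These last bounds are quasi-polynomial for every RW and polynomial when $J$ is bounded, but we do not prove a polynomial bound for every RW (see Remark~\ref{rem-open}).

\section{Convergence rate for RWs with arbitrary i.d.\ increments}\label{sec-gen}

In this section $P$ is irreducible and aperiodic, and there are $m\ge1$ and nonnegative numbers $(a_k)_{k\in\Z}$ such that
\begin{equation}\label{RW}
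\forall i,j\ge m,\qquad P(i,j)=a_{j-i}.\tag{\textbf{RW}}
\end{equation}
The first $m$ rows and columns are arbitrary, and $\sum_ka_k<1$ is allowed. Set $\phi(z):=\sum_ka_kz^k$, and let $a^{*n}$ be the $n$-th convolution power of $(a_k)$. We call $\gamma>1$ \emph{admissible} if $\phi(\gamma)<1$ and $(PV_\gamma)(i)<\infty$ for $i<m$. In this case $PV_\gamma-\phi(\gamma)V_\gamma$ is bounded above, so that $P$ is $V_\gamma$-geometrically ergodic \cite[Ch.~15--16]{MT93}.

Splitting $\N$ into $\{i<m\}$ and $\{i\ge m\}$, write
\[
P=\begin{pmatrix}P_{00}&P_{01}\\P_{10}&Q\end{pmatrix},\qquad
K(\lambda):=\lambda I-P_{00}-P_{01}(\lambda-Q)^{-1}P_{10},\qquad D(\lambda):=\det K(\lambda).
\]
The norm of $Q$ on $\cB_\gamma$ is at most $\phi(\gamma)$. Hence the $m\times m$ matrix $K(\lambda)$ is holomorphic on $\{|\lambda|>\phi(\gamma)\}$, and it does not depend on $\gamma$. It is made explicit by Lemma~\ref{lem-WH} below.

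We say that the increments are \emph{two-sided} if $a_k>0$ for some $k>0$ and for some $k<0$. Then $\phi:(0,+\infty)\to(0,+\infty]$ has a unique minimizer $\gc$, and we set $\dc:=\phi(\gc)$ and $\rhoc(P):=\rho_{V_{\gc}}(P)$.

\begin{theo}\label{th-gen}
Assume that Condition \eqref{RW} holds.
\begin{enumerate}[(a)]
\item Let $\gamma$ be admissible. The spectrum of $P$ on $\cB_\gamma$ in $\{|\lambda|>\phi(\gamma)\}$ consists of the zeros of $D$. They are eigenvalues, with algebraic multiplicity equal to their order, and
\[
\rho_{V_\gamma}(P)=\sup\Big(\{\phi(\gamma)\}\cup\big\{|\lambda|:\ |\lambda|>\phi(\gamma),\ \lambda\ne1,\ D(\lambda)=0\big\}\Big).
\]
\item If the increments are two-sided and $\gc$ is admissible, then
\begin{equation}\label{pointwise}
\rhoc(P)=\max_{0\le i,j\le m}\ \limsup_n|P^n(i,j)-\pi(j)|^{1/n}.
\end{equation}
\end{enumerate}
\end{theo}

Since $|P^n(i,j)-\pi(j)|\le V(i)\|P^n-\Pi\|_V$, Equality \eqref{pointwise} shows that $\rhoc(P)$ is the decay parameter, and that $\rho_V(P)\ge\rhoc(P)$ for every weight $V$. The proof uses the Wiener--Hopf factorization \cite[Ch.~IV]{Spi} in the following form.

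\begin{lem}\label{lem-WH}
For $|s|\phi(\gamma)<1$, define $u^\pm(z)=\sum_{k\ge0}u_k^\pm z^{\pm k}$ by
\[
u^+(z):=\exp\sum_{n\ge1}\frac{s^n}n\sum_{k\ge0}a^{*n}_kz^k,\qquad
u^-(z):=\exp\sum_{n\ge1}\frac{s^n}n\sum_{k<0}a^{*n}_kz^k .
\]
Then $(I-sQ)^{-1}(m+i,m+j)=\sum_{k=0}^{\min(i,j)}u^-_{i-k}u^+_{j-k}$. In particular
\begin{equation}\label{U}
U(s):=(I-sQ)^{-1}(m,m)=\exp\sum_{n\ge1}\frac{s^n}{n}\,a_0^{*n}.
\end{equation}
\end{lem}

\begin{proof}
In the Banach algebra of Laurent series $f$ with $\sum_k|f_k|\gamma^k<\infty$, we have $1-s\phi=(u^+u^-)^{-1}$. Set $T(f):=(f_{j-i})_{i,j\ge0}$. Then $T(f)T(f')=T(ff')$ whenever $f$ has no negative power or $f'$ has no positive power. Thus $I-sQ=T(1/u^+)T(1/u^-)$, and its inverse is $T(u^-)T(u^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-gen}]
(a) For $|\lambda|>\phi(\gamma)$, the operator $\lambda-P$ is invertible if and only if its Schur complement $K(\lambda)$ is. Moreover $P$ is a finite rank perturbation of $P':=0\oplus Q$, and $\det\big((\lambda-P)(\lambda-P')^{-1}\big)=\lambda^{-m}D(\lambda)$. The Weinstein--Aronszajn formula \cite[Ch.~IV, \S6]{Kato} identifies the orders of the zeros of this determinant with the algebraic multiplicities.

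By geometric ergodicity, $1$ is an algebraically simple eigenvalue and $\rho_{V_\gamma}(P)$ is the largest modulus of the other spectral values. Finally $\rho_{V_\gamma}(P)\ge\phi(\gamma)$, since
\[
\|P^n-\Pi\|_{V_\gamma}\ge\liminf_{i\to\infty}\gamma^{-i}\big((Q^nV_\gamma)(i)-\pi(V_\gamma)\big)=\phi(\gamma)^n .
\]

(b) We first check that
\begin{equation}\label{returns}
\lim_n\dc^{-n}a_0^{*n}=0\qquad\text{and}\qquad\limsup_n(a_0^{*n})^{1/n}=\dc .
\end{equation}
We have $\dc^{-n}a_0^{*n}\le\frac1{2\pi}\int_0^{2\pi}|\phi(\gc e^{it})/\dc|^n\,dt$. This tends to $0$ because $(a_k)$ charges at least two points. Next let $\phi_l$ be the part of $\phi$ with $|k|\le l$, for large $l$. Tilting its coefficients at the minimizer of $\phi_l$ gives a centered, hence recurrent, walk. Therefore $\limsup_n(a_0^{*n})^{1/n}\ge\min\phi_l$. The sublevel sets of the $\phi_l$ are compact and nested, so $\min\phi_l\uparrow\dc$. This proves \eqref{returns}.

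Let $\rho_0\le\rhoc(P)$ be the right-hand side of \eqref{pointwise}. For $i,j\le m$, the function $G_{ij}(\lambda):=\sum_n\lambda^{-n-1}P^n(i,j)$ extends holomorphically to $\{|\lambda|>\rho_0\}$, except for a pole at $1$. Set $\Gamma_k:=\det(G_{ij})_{i,j<k}$. For $|\lambda|>1$, block inversion of $\lambda-P$ gives
\begin{equation}\label{minors}
D(\lambda)\,\Gamma_m(\lambda)=1,\qquad \frac{\Gamma_{m+1}(\lambda)}{\Gamma_m(\lambda)}=(\lambda-Q)^{-1}(m,m)=\lambda^{-1}U(1/\lambda).
\end{equation}
Hence $U$ is meromorphic on $\{|s|<1/\rho_0\}$. By \eqref{U}, so is $sU'(s)/U(s)=\sum_{n\ge1}a_0^{*n}s^n$.

Suppose that $\rho_0<\dc$. By Pringsheim's theorem and \eqref{returns}, the last series is singular at $s=1/\dc$, so it has a pole there. But the first part of \eqref{returns} gives $(1-\dc s)\sum_na_0^{*n}s^n\to0$ as $s\uparrow1/\dc$, which is a contradiction. Thus $\rho_0\ge\dc$. The first identity in \eqref{minors} now extends to $\{|\lambda|>\rho_0,\ \lambda\ne1\}$, so $D$ has no zero there. By (a), $\rhoc(P)\le\rho_0$.
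\end{proof}

\section{Optimal elimination for RWs with i.d.\ bounded increments}\label{sec-elim}

From now on $P$ is irreducible and aperiodic, and it satisfies the assumptions of \cite[Subsec.~3.2]{HL14}:
\begin{equation}\label{BI}
\begin{gathered}
a_k=0\ \text{ for }k\notin\{-g,\ldots,d\},\qquad a_{-g}a_d>0,\qquad \sum_ka_k=1,\qquad\sum_kka_k<0,\\
P(i,j)=a_{j-i}\ \text{ for } i\ge g,\ j\in\N,\qquad P(i,j)=0\ \text{ for }i<g,\ j>c .
\end{gathered}\tag{\textbf{BI}}
\end{equation}
Here $g,d\ge1$, and irreducibility forces $c\ge g$. Theorem~\ref{th-gen} applies with $m=g$, and $\gc$ is admissible. Set
\[
N:=g+d,\qquad M:=\max(c,N-1),\qquad\nu:=\binom{N-1}{g-1},
\]
\[
E_\lambda(z):=z^g(\phi(z)-\lambda),\qquad b_i(z):=\sum_jP(i,j)z^j\quad(0\le i<g).
\]

\subsection{The boundary determinant}

For a monic polynomial $A$ of degree $g$, let $B_A$ be the $g\times g$ matrix whose $i$-th row lists the coefficients of the remainder of $b_i$ modulo $A$. Set
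\[
\Phi(\lambda,A):=\det(\lambda I-B_A).
\]
This is a polynomial in $\lambda$ and in the coefficients of $A$. If $A$ has distinct roots $z_1,\ldots,z_g$, then multiplication by the Vandermonde matrix gives
\begin{equation}\label{vdm}
\Phi(\lambda,A)=\frac{\det\big(\lambda z_k^i-b_i(z_k)\big)_{i,k}}{\prod_{k<l}(z_l-z_k)} .
\end{equation}
The next lemma is the usual reduction for banded Toeplitz operators (compare \cite{BIMMR,BLS}). It shows that $\eta=g$, and that multiple roots need no separate treatment.

\begin{lem}\label{lem-det}
For $|\lambda|>\dc$, the polynomial $E_\lambda$ has exactly $g$ roots in $\{|z|<\gc\}$. If $A_\lambda$ is the monic polynomial with these roots, then $D(\lambda)=\Phi(\lambda,A_\lambda)$.
\end{lem}

\begin{proof}
On $|z|=\gc$ we have $|z^g\phi(z)|<|\lambda z^g|$, so the first claim is Rouch\'e's theorem. Let $x\in\C^g$. Let $\ell$ be the linear form on $\C[z]$ which vanishes on the multiples of $A_\lambda$ and satisfies $\ell(z^j)=x_j$ for $j<g$. The sequence $f(n):=\ell(z^n)$ obeys the recurrence with characteristic polynomial $A_\lambda$, so $f\in\cB_{\gc}$. For $i\ge g$ we have $(Pf-\lambda f)(i)=\ell(z^{i-g}E_\lambda)=0$. Hence $K(\lambda)x$ is the restriction of $\lambda f-Pf$ to $\{i<g\}$, that is $(\lambda I-B_{A_\lambda})x$.
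\end{proof}

\subsection{A polynomial of optimal degree}

Let $z_1,\ldots,z_N$ be the roots of $E_\lambda$, viewed as distinct algebraic functions of $\lambda$. For $S\subset\{1,\ldots,N\}$ with $|S|=g$, set $A_S:=\prod_{k\in S}(z-z_k)$ and $\Phi_S:=\Phi(\lambda,A_S)$. The product
\[
\chi(\lambda,t):=\prod_{|S|=g}(t+\Phi_S)
\]
is symmetric in the $z_k$, and the leading coefficient of $E_\lambda$ is the constant $a_d$. Thus $\chi$ is a polynomial in $(\lambda,t)$, obtained from the transition probabilities by rational operations. As in Canny's treatment of degenerate resultants \cite{Can}, let $R(\lambda)$ be the first nonzero coefficient of $\chi$ in increasing powers of $t$. Let $\cR$ be the quotient of $R$ by the highest power of $\lambda-1$ which divides it.

\begin{theo}\label{th-elim}
\begin{enumerate}[(a)]
\item Under \eqref{BI}, $\cR$ is a nonzero polynomial of degree at most $M\nu$. Every eigenvalue in $\Lambda$ of $P$ on $\cB_{\gc}$ is a root of $\cR$, of order at least its algebraic multiplicity. Moreover
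\[
\rhoc(P)=\max\Big(\{\dc\}\cup\big\{|\lambda|:\ \lambda\in\Lambda,\ \cR(\lambda)=0,\ \Phi(\lambda,A_\lambda)=0\big\}\Big).
\]
\item For all $g,d\ge1$ and $c\ge g$, there is an irreducible and aperiodic kernel with rational entries satisfying \eqref{BI}, such that $\rhoc(P)$ or $-\rhoc(P)$ is an eigenvalue in $\Lambda$ and has degree exactly $M\nu$ over $\Q$.
\end{enumerate}
\end{theo}

By (b), no method which produces a nonzero polynomial by rational operations on the transition probabilities can improve on the degree in (a).

\begin{proof}[Proof of Theorem~\ref{th-elim}(a)]
The polynomial $R$ is the product of those $\Phi_S$ which are not identically zero. Let $k_0$ be the number of the other ones. On $\Lambda$, the function $D\not\equiv0$ is locally one of the factors of $R$, and all factors are locally bounded. So $R/D$ is holomorphic on $\Lambda$. In view of Theorem~\ref{th-gen}(a), only the bound on the degree remains to be proved.

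Set $F_i(z):=z^g\big(z^i\phi(z)-b_i(z)\big)$, a polynomial of degree at most $g+M$. Since $\lambda=\phi(z_k)$, Formula \eqref{vdm} reads
\begin{equation}\label{Fi}
\Phi_S=\prod_{k\in S}z_k^{-g}\ \cdot\ \frac{\det\big(F_i(z_k)\big)_{i<g,\,k\in S}}{\prod_{k<l\text{ in }S}(z_l-z_k)} .
\end{equation}
The last quotient is a polynomial in $(z_k)_{k\in S}$ of degree at most $M+1$ in each variable. As $\lambda\to\infty$, $g$ roots are of order $|\lambda|^{-1/g}$ and $d$ roots are of order $|\lambda|^{1/d}$. If $S$ contains $j$ large roots, we get $\Phi_S=O(|\lambda|^{e(S)})$ with
\[
e(S):=(g-j)+\frac{j(M+1-g)}d=g+\frac{j(M+1-N)}d\ \ge1 .
\]
Each root belongs to $\nu$ subsets, and $g\binom Ng=N\nu$. Hence $\sum_Se(S)=(M+1)\nu$, and $\deg R\le(M+1)\nu-k_0$.

Since $\phi'(1)\ne0$, the number $1$ is a simple root of $E_1$. Near $\lambda=1$, label the roots so that $z_1=1+O(\lambda-1)$. If $1\in S$, the vector $v:=(z_1^j)_{j<g}$ satisfies
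\[
(\lambda I-B_{A_S})v=\big(\lambda z_1^i-b_i(z_1)\big)_{i<g}=O(\lambda-1),
\]
because $b_i(1)=1$. As $v_0=1$, this gives $\Phi_S=O(\lambda-1)$. There are $\nu$ such subsets, so $R$ vanishes at $1$ to order at least $\nu-k_0$. Therefore $\deg\cR\le M\nu$.
\end{proof}

To prove (b), we fix $\phi$ and let the boundary rows vary. Write $b_i(z)=1+(z-1)\beta_i(z)$ with $\deg\beta_i\le c-1$, and regard the $gc$ coefficients $\beta$ of the $\beta_i$ as indeterminates.

\begin{lem}\label{lem-irr}
Assume that the $a_k$ are rational and that $\phi$ has $N$ distinct critical values on $\C\setminus\{0\}$. Then $\prod_S\Phi_S=(\lambda-1)^\nu R_0(\lambda,\beta)$, where $R_0\in\Q[\lambda,\beta]$ is irreducible and has degree $M\nu$ in $\lambda$.
\end{lem}

\begin{proof}
Let $\mathbb F$ be the splitting field of $E_\lambda$ over $\C(\lambda)$. Its Galois group is the monodromy group of the rational map $\phi$. This group is transitive, and it is generated by the loops around the finite critical values, which act as transpositions. So it is the full symmetric group, and it permutes the $\Phi_S$ transitively.

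Since $E_\lambda(1)=1-\lambda$, we have $A_S(1)\neq0$ in $\mathbb F$. As $c\ge g$, the affine map $\beta\mapsto B_{A_S}$ is then onto the space of $g\times g$ matrices. The generic determinant is irreducible, hence $\Phi_S$ is irreducible in $\mathbb F[\beta]$.

We use the following specializations. If $b_i(z)=z^iw(z)$ for all $i$, where $w(1)=1$ and $\deg w\le c-g+1$, then $B_{A_S}$ represents the multiplication by $w$ modulo $A_S$. Thus
\begin{equation}\label{special}
\Phi_S=\prod_{k\in S}\big(\lambda-w(z_k)\big).
\end{equation}
For $w=1$, all the $\Phi_S$ equal $(\lambda-1)^g$, so two proportional $\Phi_S$ must be equal. For $w=1-t+tz$, the product \eqref{special}, as a polynomial in $t$, determines $S$. Hence the $\Phi_S$ are pairwise non-proportional. By transitivity, $\prod_S\Phi_S$ is irreducible in $\C(\lambda)[\beta]$.

Next we compute the content of this product in $\C[\lambda]$. The case $w=1$ shows that it is a power of $\lambda-1$. Let $\lambda\to1$ along a ray, with the labeling of the previous proof. If $1\notin S$, then $A_S(1)\ne0$ at $\lambda=1$, so by the surjectivity above $\Phi_S$ tends to a nonzero polynomial in $\beta$. If $1\in S$, then $\Phi_S/(\lambda-1)$ tends to a polynomial in $\beta$. This polynomial is nonzero, since $\Phi_S=\lambda^{g-1}(\lambda-1)$ for $\beta=0$. So the content is $(\lambda-1)^\nu$, and $R_0$ is irreducible by Gauss's lemma.

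Finally, take $w=1$ if $c\le N-1$, and $w=z^{c-g+1}$ otherwise. In both cases \eqref{special} has exact order $|\lambda|^{e(S)}$ at infinity. So the upper bound $(M+1)\nu$ on the degree of $\prod_S\Phi_S$ is attained.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-elim}(b)]
The Laurent polynomial $z^{-g}+z^d$ has $N$ simple critical points $x_k$. Adding $tz$ moves the corresponding critical values by $tx_k+O(t^2)$, so they are distinct for small $t\ne0$. Hence having $N$ distinct critical values is a nonempty Zariski-open condition on $(a_k)$, and it is invariant under scaling. We may therefore fix a positive rational probability vector $(a_k)_{-g\le k\le d}$ which satisfies it, with $a_{-g}$ as close to $1$ as we wish. The mean is then negative.

We claim that there are stochastic boundary rows $\beta^0$ and some $r\in(\dc,1)$ such that $\Phi(\lambda,A_\lambda)$ has exactly two zeros in $\{r\le|\lambda|\le2\}$, both in the interior.
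\begin{itemize}
\item If $g\ge2$, take $b_1=z$ and $b_i=1$ for $i\ne1$. Then $\Phi=\lambda^{g-2}(\lambda-1)^2$.
\item If $g=1$, take $b_0=z$ and $r=1/2$. As $a_{-1}\to1$, we have $\dc\to0$, and the root of $A_\lambda$ tends to $1/\lambda$ uniformly on the annulus. So $\Phi\to\lambda-1/\lambda$, and Rouch\'e's theorem applies.
\end{itemize}
The claim persists for $\beta$ close to $\beta^0$. Consider the nonempty open set of such $\beta$ for which $P(i,j)>0$ for all $i<g$ and $j\le c$. There $P$ is irreducible and aperiodic, so one of the two zeros is the simple zero $1$. The other one, say $\lambda_2$, is real by conjugation symmetry, and $\rhoc(P)=|\lambda_2|$ by Theorem~\ref{th-gen}(a). Also $R_0(\lambda_2,\beta)=0$.

By Hilbert's irreducibility theorem \cite[Ch.~9, \S2]{Lang}, the rational $\beta$ for which $R_0(\cdot,\beta)$ is irreducible over $\Q$ and of degree $M\nu$ are dense in $\R^{gc}$. Any such $\beta$ in our open set gives the required kernel.
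\end{proof}

\subsection{Two examples}

\paragraph{A non-reversible RW from \cite[Subsec.~4.2]{HL14}.}
Let $\phi(z)=\frac1{2z^2}+\frac1{3z}+\frac z6$, $b_0=a+(1-a)z$ and $b_1=b+(1-b)z^2$, with $a,b\in(0,1)$. Here $M\nu=4$. If $w$ is the root of $E_\lambda$ with $|w|>\gc$, then $\lambda=\phi(w)$ and $A_\lambda=z^2-(2w+3)w^{-2}z-3/w$. Expanding $\Phi$ gives
\[
36w^4D(\lambda)=(w^2-5w-3)\Big[w^4+(5-6a)w^3+(6b-5)\big((6a-4)w^2+w-3\big)\Big].
\]
The first factor corresponds to $\lambda=1$. So the eigenvalues in $\Lambda$ are the numbers $\phi(w)\in\Lambda$, where $w$ is a root of the quartic with $|w|>\gc$. For $a=b=1/10$ this gives $-0.466\pm0.506\,i$, as in \cite{HL14}.

\paragraph{A vanishing resultant.}
Let $\phi(z)=(4z^{-2}+z^2)/5$ and $b_0=b_1=(2z+2z^2+z^3)/5$. The kernel is irreducible and aperiodic, with $\gc=\sqrt2$ and $\dc=4/5$. We have $5F_1=z(4-2z^2-2z^3)$ and $F_0=(1/z+z/2)F_1$. Both $\phi$ and $F_0/F_1$ are invariant under $z\mapsto2/z$. By \eqref{Fi}, $\Phi_S\equiv0$ when $S$ consists of two roots $z$ and $2/z$. The iterated resultant used in \cite{HL14} for simple roots contains this factor, so it vanishes identically and gives no finite set of candidates. This is why $R$ is not simply defined as $\chi(\lambda,0)$. In this example $A_\lambda=z^2-y$ with $|y|<2$, and $D=2\lambda(1-y)(2+y)/(5y)$. Hence $\rhoc(P)=4/5$.

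\section{Number of eigenvalues and cost of computing the rate}\label{sec-cost}

Assume \eqref{BI}, with rational transition probabilities. Let $L$ be the binary length of the list of all the $a_k$ ($-g\le k\le d$) and $P(i,j)$ ($i<g$, $j\le c$). We may assume that $L\ge\max(2N,c)$ and that the nonzero entries are at least $2^{-L}$. Throughout, $C$ denotes a positive absolute constant which may change from line to line. Set
\[
\kappa:=\dc-a_0,\qquad p_k:=a_k\gc^k/\kappa\ \ (k\ne0),\qquad p_0:=0,\qquad\psi(z):=\sum_kp_kz^k .
\]
Then $(p_k)$ is a centered probability distribution. From $a_d\gc^d\le\kappa\le1$ we get $\kappa\ge2^{-L}$ and $\gc\le2^L$, so every nonzero $p_k$ is at least $2^{-L^C}$. Centering gives $\sum_{k>0}p_k\ge1/(d+1)$ and $\sum_{k<0}p_k\ge1/(g+1)$. Thus $p_k\ge N^{-2}$ for some $k>0$ and for some $k<0$. Define
\[
h:=\gcd\{k:\ p_k\ge L^{-2}\}\le\min(g,d),
\]
and let $J\le\log_2h$ be the number of prime factors of $h$, counted with multiplicity.

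\begin{theo}\label{th-cost}
\begin{enumerate}[(a)]
\item $P$ has at most $L^{C(J+1)}$ eigenvalues in $\Lambda$, counted with algebraic multiplicity.
\item There is a deterministic algorithm which, given $P$ and $n\ge1$, computes $\rhoc(P)$ within $2^{-n}$ in at most $(nL^{J+1})^C$ bit operations.
\end{enumerate}
\end{theo}

No separation is assumed between the eigenvalues, or between them and the circle $|\lambda|=\dc$. The difficulty is that $D$ may have branch points on this circle or very close to it, and that the direct lower bound for $\log|D|$ at distance $r$ from the circle is of order $-1/r$. Proposition~\ref{pro-lower} replaces $1/r$ by $\log(1/r)$. It rests on the fact that the nearby branch points are of square-root type and occupy at most $J+1$ scales.

\subsection{Analytic continuation of the determinant}

We use the variable $\mu$ defined by $\lambda=a_0+\kappa\mu$. Then $\phi(\gc z)=\lambda$ if and only if $\psi(z)=\mu$, and every $\lambda\in\Lambda$ satisfies $1<|\mu|\le2/\kappa$. Let $\T$ be the unit circle, and let $\Omega\supset\{|\mu|>1\}$ be the unbounded component of $\C\setminus\psi(\T)$. For $\mu\in\Omega$, the equation $\psi(z)=\mu$ has exactly $g$ solutions in the open unit disc. This defines $A_\lambda$, and the holomorphic function $\Phi(\lambda,A_\lambda)$, on $\Omega$. The latter equals $D(\lambda)$ when $|\lambda|>\dc$.

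If $|\mu|\le8/\kappa$, then $|\lambda|\le9$ and all the roots of $E_\lambda$ have modulus at most $2^{L+4}$. So there is a number $\Xi=\exp(L^C)$ such that
\begin{equation}\label{upper}
|\Phi_S|\le\Xi\qquad\text{for all }S\text{ and all }|\mu|\le8/\kappa .
\end{equation}
Set $f(\mu):=\Phi(\lambda,A_\lambda)/\Xi$. The matrix $4I-K(4)$ is substochastic, so $|D(4)|\ge1$. Thus
\begin{equation}\label{start}
|f(\mu_*)|\ge\exp(-L^C),\qquad\text{where }\mu_*:=(4-a_0)/\kappa\in[3/\kappa,4/\kappa].
\end{equation}

Fix $k_-<0<k_+$ with $p_{k_\pm}\ge L^{-2}$. Set $q:=k_+-k_-\le N$, and let $\U$ be the group of $q$-th roots of unity. For $\omega\in\U$ define
\[
\zeta_\omega:=\omega^{k_+}=\omega^{k_-}\in\U,\qquad\epsilon_\omega:=\max\{p_k:\ \omega^k\ne\zeta_\omega\}\quad(\max\emptyset:=0).
\]

\begin{lem}\label{lem-geo}
\begin{enumerate}[(i)]
\item For $\omega\in\U$, $|t|\le\pi/q$ and $z=\omega e^{it}$,
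\[
1-|\psi(z)|\ge L^{-C}(t^2+\epsilon_\omega),\qquad|\psi(z)-\zeta_\omega|\le L^C(t^2+\epsilon_\omega).
\]
\item There is $\theta=L^{-C}\le1/100$ such that, if $|\mu_0|\ge1$ and $\Delta:=\dist(\mu_0,\U)>0$, then the disc $\{|\mu-\mu_0|<16\theta\Delta\}$ is contained in $\Omega$.
\item For each $\zeta\in\U$, the numbers $\epsilon_\omega$ with $\zeta_\omega=\zeta$ take at most $J+1$ distinct values in $[0,L^{-2})$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For every $k$,
\[
2(1-|\psi(z)|)\ge1-|\psi(z)|^2=\tfrac12\sum_{j,l}p_jp_l|z^j-z^l|^2\ge p_kp_{k_+}|z^{k-k_+}-1|^2 .
\]
The choice $k=k_-$ gives the lower bound $L^{-C}t^2$. This suffices if $|t|>2/N^2$ or $\epsilon_\omega=0$. Otherwise, choose $k$ attaining the maximum which defines $\epsilon_\omega$. Then $|z^{k-k_+}-1|\ge4/q-N|t|\ge2/N$, which gives the lower bound $L^{-C}\epsilon_\omega$. The upper bound follows from $|\psi(z)-\zeta_\omega\psi(e^{it})|\le2N\epsilon_\omega$ and, by centering, $|\psi(e^{it})-1|\le N^2t^2/2$.

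(ii) By (i), every $\mu\in\psi(\T)$ satisfies $1-|\mu|\ge\theta'\dist(\mu,\U)$ with $\theta'=L^{-C}$. Hence $|\mu-\mu_0|\ge1-|\mu|\ge\theta'(\Delta-|\mu-\mu_0|)$, so that $|\mu-\mu_0|\ge\theta'\Delta/2$.

(iii) For $0\le t<L^{-2}$, the set $\{\omega\in\U:\zeta_\omega=\zeta,\ \epsilon_\omega\le t\}$ is the set of complex solutions of the system $\omega^k=\zeta$, where $k$ ranges over $\{k:p_k>t\}$. It is empty or has $h_t:=\gcd\{k:p_k>t\}$ elements. As $t$ increases, the $h_t$ form a chain of divisors of $h$, so they take at most $J+1$ values. Distinct values $t$ of $\epsilon_\omega$ give nonempty sets of distinct cardinalities.
\end{proof}

\begin{lem}\label{lem-cont}
There is an absolute constant $C_0\ge2$ with the following property. Let $\zeta\in\U$ and $0\le r_1<r_2\le L^{-2C_0}$. Assume that no $\epsilon_\omega$ with $\zeta_\omega=\zeta$ lies in $(L^{-C_0}r_1,L^{C_0}r_2)$. Then the function $w\mapsto f(\zeta(1+w^2))$, defined on
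\[
\Sigma:=\{\sqrt{r_1}<|w|<\sqrt{r_2},\ \operatorname{Re}w>0,\ |1+w^2|>1\},
\]
extends holomorphically to the annulus $\{\sqrt{r_1}<|w|<\sqrt{r_2}\}$, with modulus at most $1$.
\end{lem}

\begin{proof}
Let $\U'$ be the set of $\omega\in\U$ with $\zeta_\omega=\zeta$ and $\epsilon_\omega\le L^{-C_0}r_1$. For $\omega\in\U'$ set $O_\omega:=\{\omega e^x:|x|<1/(4N)\}$. These sets are disjoint. Let $\sigma^2:=\sum_kk^2p_k\in[1,N^2]$. Since $(p_k)$ is centered, Taylor's formula gives, for $\omega\in\U'$ and $|x|\le1/(4N)$,
\begin{align*}
\big|\psi(\omega e^x)-\zeta-\zeta\sigma^2x^2/2\big|&\le\sigma^2|x|^2/16+3N\epsilon_\omega,\\
\big|\tfrac{d}{dx}\psi(\omega e^x)-\zeta\sigma^2x\big|&\le\sigma^2|x|/5+3N^2\epsilon_\omega .
\end{align*}
Let $|\mu-\zeta|<r_2$, and take $C_0$ large. By the first inequality and Rouch\'e's theorem, the equation $\psi(z)=\mu$ has exactly two solutions in $O_\omega$ and none on its boundary. If they coincide, the second inequality gives $|x|\le4N^2\epsilon_\omega$, and then the first one gives $|\mu-\zeta|\le L^C\epsilon_\omega\le r_1$. So the two solutions are distinct for $r_1<|\mu-\zeta|<r_2$. A turn around $\zeta$ at most exchanges them. Therefore each of them is a single-valued holomorphic function of $w$ on the annulus.

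Next, every solution on $\T$ lies in one of the $O_\omega$. Indeed, write it as $\omega e^{it}$ with $\omega\in\U$ and $|t|\le\pi/q$. Lemma~\ref{lem-geo}(i) gives $t^2+\epsilon_\omega\le L^Cr_2$ and $|\zeta_\omega-\zeta|\le L^Cr_2$. For large $C_0$, this implies $|t|<1/(4N)$, $\zeta_\omega=\zeta$ and $\epsilon_\omega<L^{C_0}r_2$. The assumption then yields $\omega\in\U'$.

It follows that the monic polynomial whose roots are the solutions in $\{|z|<1\}\setminus\bigcup_{\omega\in\U'}O_\omega$ is holomorphic in $\mu$ for $|\mu-\zeta|<r_2$. On the connected set $\Sigma$ no solution meets $\T$, so each solution in $O_\omega$ stays on one side of $\T$. Hence $A_\lambda$ extends holomorphically from $\Sigma$ to the annulus. The extension is still a monic divisor of $E_\lambda$ of degree $g$, and \eqref{upper} gives the bound.
\end{proof}

\subsection{Lower bound for the determinant}

\begin{pro}\label{pro-lower}
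Let $1\le|\mu_0|\le3/\kappa$ and $\Delta:=\dist(\mu_0,\U)>0$. Then
\[
\log\max_{|\mu-\mu_0|\le\theta\Delta}|f(\mu)|\ge-L^{C(J+1)}\log(2+1/\Delta).
\]
\end{pro}

The proof uses two standard consequences of Hadamard's three circles theorem. For a domain $W$, we write $d_W(z):=\dist(z,\partial W)$.

\begin{lem}\label{lem-3c}
Let $u$ be holomorphic on $W$, with $|u|\le1$ and $|u(x)|\ge e^{-H}$ for some $x\in W$. Let $y\in W$ and $0<s\le1/2$.
\begin{enumerate}[(i)]
\item If $x$ and $y$ are joined in $W$ by a path with $\int|dz|/d_W(z)\le\ell$, then there is $y'$ such that $|y'-y|\le s\,d_W(y)$ and $\log|u(y')|\ge-Ce^{C\ell}\log(1/s)H$.
\item If $W=\{\varrho_1<|z|<\varrho_2\}$ and $2\varrho_1\le|y|\le|x|\le\varrho_2/2$, then there is $y'$ such that $|y'-y|\le s|y|$ and $\log|u(y')|\ge-C\log(\varrho_2/|y|)\log(1/s)H$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Choose points $x=x_0,\ldots,x_k=y$ on the path, with $k\le C(\ell+1)$ and $|x_{i+1}-x_i|\le d_W(x_{i+1})/16$. Let $m_i$ be the maximum of $|u|$ on the disc with center $x_i$ and radius $d_W(x_i)/8$. This disc lies in the disc with center $x_{i+1}$ and radius $d_W(x_{i+1})/4$. The three circles theorem at $x_{i+1}$, with radii $\frac18,\frac14,\frac12$ times $d_W(x_{i+1})$, gives $m_{i+1}\ge m_i^2$. If $s<1/8$, apply it once more at $y$, with radii $s,\frac18,\frac12$ times $d_W(y)$.

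(ii) The function $\log\max_{|z|=r}|u|$ is nonpositive and convex in $\log r$. So its value at $r=|y|$ is at least $-H\log(\varrho_2/|y|)/\log2$. Now apply (i) along the circle $|z|=|y|$, on which $|y|/2\le d_W\le|y|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-lower}]
Let $W:=\{1<|\mu|<8/\kappa\}$, on which $|f|\le1$. If $|\mu_0|\ge2$, then $\Delta\ge|\mu_0|/2$, and the result follows from \eqref{start} and Lemma~\ref{lem-3c}(ii) with $s=\theta/2$. So assume $|\mu_0|<2$, and let $\zeta$ be a point of $\U$ nearest to $\mu_0$. For $0<r\le1$ set
\[
H(r):=-\log\max\{|f(\mu)|:\ |\mu-\zeta(1+r)|\le r/2\}.
\]
By \eqref{start} and Lemma~\ref{lem-3c}(ii), $H(1)\le L^C$. By Lemma~\ref{lem-3c}(i) along the ray through $\zeta$,
\begin{equation}\label{short}
H(r')\le C(r/r')^CH(r)\qquad(0<r'\le r\le1).
\end{equation}
If $r_1,r_2$ are as in Lemma~\ref{lem-cont}, we have the much better estimate
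\begin{equation}\label{long}
H(r')\le C\log(r_2/r')\,H(r_2/8)\qquad(4r_1\le r'\le r_2/16,\ r'>0).
\end{equation}
Indeed, the maximum defining $H(r_2/8)$ is attained at a point $\zeta(1+x^2)$ with $x\in\Sigma$ and $r_2/16\le|x|^2\le r_2/4$. Apply Lemma~\ref{lem-3c}(ii) to the extension given by Lemma~\ref{lem-cont}, with $y=\sqrt{r'}$ and $s=1/5$. The resulting point $y'$ satisfies $|y'^2-r'|\le r'/2$ and belongs to $\Sigma$. This proves \eqref{long}.

Now remove from $(0,1]$ the interval $[L^{-2C_0},1]$ and the intervals $[L^{-C_0}\epsilon_\omega,L^{C_0}\epsilon_\omega]$, for all $\omega$ such that $\zeta_\omega=\zeta$ and $0<\epsilon_\omega<L^{-2}$. By Lemma~\ref{lem-geo}(iii), at most $J+2$ intervals are removed. What remains is a union of at most $J+2$ intervals $(r_1,r_2)$, and Lemma~\ref{lem-cont} applies to each of them. The lowest one is $(0,r_\zeta)$ with $r_\zeta\ge2^{-L^C}$.

Let $r$ decrease from $1$. By \eqref{short}, crossing a removed interval multiplies the bound on $H$ by at most $L^C$. By \eqref{long}, with \eqref{short} near the endpoints, crossing a remaining interval other than the lowest one multiplies it by at most $C\log(2/r_\zeta)\le L^C$. In the lowest interval the factor is at most $C\log(2/r)$. Hence
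\begin{equation}\label{radial}
H(r)\le L^{C(J+1)}\log(2/r)\qquad(0<r\le1).
\end{equation}

Finally take $r:=\min(\Delta,1)$ and $\mu_1:=\mu_0+\frac12\theta\Delta\,\mu_0/|\mu_0|$. Then $\theta\Delta/2\le d_W(\mu_1)\le2\Delta$. Join $\zeta(1+r)$ to $\mu_1$ by an arc of the circle $|\mu|=1+r$ followed by a radial segment. Along this path $\int|d\mu|/d_W(\mu)\le C\log(1/\theta)\le C\log L$. The result follows from \eqref{radial} and Lemma~\ref{lem-3c}(i) with $s=\theta/4$.
\end{proof}

\subsection{Counting and locating the eigenvalues}

We need the following classical minimum modulus estimate.

\begin{lem}\label{lem-min}
Let $u$ be holomorphic on $\{|x|<8\}$, with $|u|\le1$ and $\max_{|x|\le1}|u|\ge e^{-H}$, where $H\ge1$. Then $u$ has at most $CH$ zeros in $\{|x|\le5\}$. If $0<\tau\le1/2$, then $|u(x)|\ge\tau^{CH}$ at every point $|x|\le3$ whose distance to these zeros is at least $\tau$.
\end{lem}

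\begin{proof}
The first claim follows from Jensen's formula, centered at a point where the maximum is attained. Divide $u$ by the Blaschke product of its zeros in $\{|x|<5\}$, relative to this disc. The quotient $v$ has no zero there, and $|u|\le|v|\le1$. Harnack's inequality for $-\log|v|$ gives $|v|\ge e^{-CH}$ on $\{|x|\le3\}$. At the points considered, each Blaschke factor has modulus at least $\tau/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-cost}]
For $0<\varepsilon<1$, let $X_\varepsilon:=\{1\le|\mu|\le2/\kappa,\ \dist(\mu,\U)\ge\varepsilon\}$. On each shell $2^j\le\dist(\mu,\U)\le2^{j+1}$, take a square grid with mesh a small multiple of $\theta2^j$. This gives an explicit covering of $X_\varepsilon$ by at most $L^C\log(2/\varepsilon)$ discs $\{|\mu-\mu_0|\le r_0\}$, where
\[
1\le|\mu_0|\le3/\kappa,\qquad r_0=\theta\dist(\mu_0,\U)\ge\theta\varepsilon/2 .
\]
By Lemma~\ref{lem-geo}(ii) and \eqref{upper}, $f$ is holomorphic and bounded by $1$ on $\{|\mu-\mu_0|<16r_0\}$.

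\medskip
(a) Take $\varepsilon:=\min_\zeta r_\zeta/4\ge2^{-L^C}$, with $r_\zeta$ defined for each $\zeta\in\U$ as in the previous proof. By Proposition~\ref{pro-lower} and Lemma~\ref{lem-min}, $f$ has at most $L^{C(J+1)}$ zeros in $X_\varepsilon$. For $\zeta\in\U$, Lemma~\ref{lem-cont} with $r_1=0$ extends $f(\zeta(1+w^2))$ to a function bounded by $1$ on the disc $|w|<\sqrt{r_\zeta}$, the singularity at $0$ being removable. By \eqref{radial} with $r=r_\zeta/8$, its modulus is at least $\exp(-L^{C(J+1)})$ at some point of $\{|w|\le\sqrt{r_\zeta}/2\}$. By Jensen's formula it has at most $L^{C(J+1)}$ zeros in this smaller disc. This accounts for the eigenvalues with $|\mu-\zeta|<\varepsilon$. Summing over $\zeta\in\U$ proves (a).

\medskip
(b) We use the fact that all the complex roots of a polynomial with Gaussian rational coefficients can be approximated to $k$ bits in time polynomial in $k$ and in the size of the polynomial \cite{Pan}. In particular $\gc$, $\dc$, $\kappa$, the $p_k$ and the points of $\U$ can be approximated in polynomial time. Since $N^{-2}\ge4L^{-2}$, such approximations suffice to select $k_\pm$.

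Take $\varepsilon:=2^{-n-3}$. An eigenvalue whose $\mu$ is within $\varepsilon$ of $\U$ satisfies $|\lambda|\le\dc+\varepsilon$, so it can be ignored. On each disc of the covering of $X_\varepsilon$, set
\[
\lambda(x):=a_0+\kappa(\mu_0+r_0x),\qquad u(x):=\frac{\kappa r_0\,f(\mu_0+r_0x)}{\lambda(x)-1}.
\]
Since $1$ is a simple zero of $D$, the function $u$ is holomorphic for $|x|<16$. Its zeros with $|\lambda(x)|>\dc$ correspond exactly to the eigenvalues in $\Lambda$. Let $x_1$ be the solution of $\lambda(x_1)=1$. We have $|u|\le1$ where $|x-x_1|\ge1$, hence on the whole of $\{|x|\le14\}$ by the maximum principle. By Proposition~\ref{pro-lower}, $\max_{|x|\le1}|u|\ge e^{-H}$ for some $H\le nL^{C(J+1)}$. The algorithm performs three steps on each disc.

\emph{First step: Taylor coefficients.} Choose one of the circles $|x|=4$ and $|x|=7$ at distance at least $1$ from $x_1$. On it, $\mu$ is at distance at least $9r_0$ from $\psi(\T)$. So the solutions of $\psi(z)=\mu$ are at distance at least $L^{-C}\min(r_0,1)$ from $\T$. We can therefore approximate them, select the $g$ inner ones, form $A_\lambda$ and evaluate $\Phi(\lambda,A_\lambda)$. The discrete Fourier transform of $Ck$ such values gives the first $k$ Taylor coefficients of $u$ within $2^{-3k}$, because $|u|\le1$ on $\{|x|\le14\}$. The cost is $(knL)^C$.

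\emph{Second step: a certified value of $H$.} Run the first step for $k=2,4,8,\ldots$ until some coefficient is certified to have modulus at least $2^{-k}$. The $j$-th coefficient has modulus at most $14^{-j}$, so this happens for some $k\le CH$. By Cauchy's inequality we may then replace $H$ by $k$. Thus the algorithm does not need to know $J$.

\emph{Third step: the zeros.} Let $\tau:=\varepsilon/(CH)$ with $C$ large. Compute a polynomial $\tilde u$ of degree $O(H\log(1/\tau))$ such that, on $\{|x|\le3\}$, the error $|u-\tilde u|$ is smaller than the lower bound $\tau^{CH}$ of Lemma~\ref{lem-min}. Then every zero of $\tilde u$ in $\{|x|\le3\}$ is within $\tau$ of a zero of $u$. Conversely, let $x_0$ be a zero of $u$ with $|x_0|\le1$. As $u$ has at most $CH$ zeros in $\{|x|\le5\}$, some circle centered at $x_0$ with radius at most $\varepsilon$ stays at distance at least $\tau$ from all of them. By Rouch\'e's theorem, $\tilde u$ has a zero within $\varepsilon$ of $x_0$. Approximate the zeros of $\tilde u$ within $\tau$, and keep the approximations of modulus at most $2$.

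The output is the maximum of $\dc$ and of the numbers $|\lambda(x)|$, over all discs and all retained points $x$, computed within $\varepsilon$. Since $|\lambda'(x)|=\kappa r_0\le1$, Theorem~\ref{th-gen}(a) shows that it is within $2^{-n}$ of $\rhoc(P)$. There are at most $nL^C$ discs, and each one costs $(nL^{J+1})^C$ bit operations.
\end{proof}

\begin{rem}\label{rem-open}
The exponent $J+1$ comes only from the repeated use of \eqref{short} and \eqref{long}, once for each scale of Lemma~\ref{lem-geo}(iii). These scales occur when $(p_k)$ is close, at widely different orders of magnitude, to laws carried by a chain of subgroups of $\Z$. We do not know whether the bounds of Theorem~\ref{th-cost} hold with an exponent independent of $J$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Bax05} P.~H. Baxendale. Renewal theory and computable convergence rates for geometrically ergodic Markov chains. \emph{Ann. Appl. Probab.} 15 (2005), 700--738.

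\bibitem{BIMMR} D.~A. Bini, B.~Iannazzo, B.~Meini, J.~Meng and L.~Robol. Computing eigenvalues of semi-infinite quasi-Toeplitz matrices. arXiv:2203.06484.

\bibitem{BLS} B.~Boutin, P.~Le Barbenchon and N.~Seguin. Stability of finite difference schemes for the hyperbolic initial boundary value problem by winding number computations. arXiv:2302.01410.

\bibitem{Can} J.~Canny. Generalised characteristic polynomials. \emph{J. Symbolic Comput.} 9 (1990), 241--250.

\bibitem{HL14} L.~Herv\'e and J.~Ledoux. Spectral analysis of Markov kernels and application to the convergence rate of discrete random walks. \emph{Adv. in Appl. Probab.} 46 (2014), 1036--1058. arXiv:1312.1656.

\bibitem{HL14b} L.~Herv\'e and J.~Ledoux. Approximating Markov chains and $V$-geometric ergodicity via weak perturbation theory. \emph{Stochastic Process. Appl.} 124 (2014), 613--638.

\bibitem{HL16} L.~Herv\'e and J.~Ledoux. Computable bounds of $\ell^2$-spectral gap for discrete Markov chains with band transition matrices. arXiv:1511.01717. Additional material in arXiv:1503.02206.

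\bibitem{Kato} T.~Kato. \emph{Perturbation Theory for Linear Operators}, 2nd ed. Springer, 1976.

\bibitem{KS} L.~Koekenbier and H.~Schulz-Baldes. Local perturbations of block Toeplitz matrices. arXiv:2506.12757.

\bibitem{Lang} S.~Lang. \emph{Fundamentals of Diophantine Geometry}. Springer, 1983.

\bibitem{LT96} R.~B. Lund and R.~L. Tweedie. Geometric convergence rates for stochastically ordered Markov chains. \emph{Math. Oper. Res.} 21 (1996), 182--194.

\bibitem{MT93} S.~P. Meyn and R.~L. Tweedie. \emph{Markov Chains and Stochastic Stability}. Springer, 1993.

\bibitem{Pan} V.~Y. Pan. Univariate polynomials: nearly optimal algorithms for numerical factorization and root-finding. \emph{J. Symbolic Comput.} 33 (2002), 701--733.

\bibitem{Spi} F.~Spitzer. \emph{Principles of Random Walk}, 2nd ed. Springer, 1976.

\end{thebibliography}

\end{document}
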